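\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{restated}{Theorem 1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dec}{\mathsf{Decompose}}

\title{Semi Clique Tree Decompositions from Two-Way Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph becomes chordal after the deletion of $k$ unknown vertices. Jacob, Panolan, Raman and Sahlot showed how to compute, in $2^{7k}n^{\OO(1)}$ time, a tree decomposition in which every bag consists of four cliques and at most $7k+5$ further vertices. Their proof alternates between two recursive procedures and relies on a parameterized algorithm for {\sc Node Multiway Cut}.

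We give a shorter proof. It has one procedure, with one invariant and no case distinction, and the only algorithm it imports is the augmenting path algorithm for minimum cuts. The bounds also improve slightly, to $6k+4$ further vertices and $\OO(2^{6k}(k+1)n^4)$ time.
\end{abstract}

\section{Introduction and Motivation}

Many hard problems are easy on chordal graphs, because these graphs have tree decompositions whose bags are cliques. It is natural to parameterize such problems by the size $k$ of a \emph{chordal vertex deletion set} (CVD), a set of vertices whose removal leaves a chordal graph. If a CVD is supplied, one adds it to every bag and runs a dynamic program. Finding a CVD is more expensive. It can be done in $k^{\OO(k)}n^{\OO(1)}$ time~\cite{CM}, and whether $2^{\OO(k)}n^{\OO(1)}$ time suffices is listed as open in the recent paper~\cite{Gui}.

Jacob, Panolan, Raman and Sahlot~\cite{JPRS} showed that the CVD itself is not needed. Call a tree decomposition a \emph{$(c,\ell)$-semi clique tree decomposition} if each bag can be partitioned into $c$ cliques, possibly empty, and a set of at most $\ell$ vertices. Their main theorem~\cite[Theorem~1]{JPRS} gives an algorithm that either rules out a CVD of size $k$ or returns a $(4,7k+5)$-semi clique tree decomposition together with the partitions of its bags. It takes $\OO(2^{7k}(kn^4+n^{\omega+2}))$ time, where $\omega$ is the exponent of matrix multiplication.

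\smallskip
\noindent\textbf{Our Results:}
We give a simpler proof of that theorem, in the following form.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$ and an integer $k\ge 0$, one can in time $\OO(2^{6k}(k+1)n^4)$ either conclude correctly that $G$ has no CVD of size at most $k$, or compute a tree decomposition of $G$ and a partition $C_1\uplus C_2\uplus C_3\uplus C_4\uplus R$ of each bag such that every $C_i$ is a clique and $|R|\le 6k+4$.
\end{theorem}

As $6k+4\le 7k+5$, $k+1\le 2^k$ and $\omega\ge 2$, this implies the theorem of~\cite{JPRS}, including its running time.

\smallskip
\noindent\textbf{Related Work:}
The only earlier proof we know is that of Jacob et al., and our comparisons refer to its arXiv version. It adapts the treewidth approximation of Robertson and Seymour~\cite{RS13} (see also~\cite[Section~7.6.2]{book}), which builds a decomposition from the root down while keeping the boundary of each unprocessed part small. In~\cite{JPRS} the boundary consists of cliques and loose vertices, and the two are controlled separately. One procedure reduces the number of loose vertices by a balanced separator, at the price of a new clique. When three cliques have accumulated, a second procedure separates them pairwise, using an $\OO^*(2^k)$ algorithm for {\sc Node Multiway Cut}~\cite{CPPW,IYY}. Each procedure has its own invariant and its own separator lemma.

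We keep the Robertson--Seymour scheme and two ideas from~\cite{JPRS}. The first is the bound of $2^kn$ on the number of maximal cliques, whose short proof we repeat. The second is to find a separator by guessing a maximal clique and then computing a small cut; this also appears in approximation algorithms for CVD~\cite{JP,ALMSZ}. We list the maximal cliques by the classical method of adding one vertex at a time~\cite{PU,TIAS}.

Weights on the cliques of a bag have been used for geometric intersection graphs~\cite{dB}. Semi clique tree decompositions were generalized in~\cite{DMS}, and the related tree-independence number can be approximated within a constant factor~\cite{DFGKM}. That algorithm takes $2^{\OO(k^2)}n^{\OO(k)}$ time, so it does not yield Theorem~\ref{thm:main}.

\smallskip
\noindent\textbf{Our Techniques:}
We put cliques and loose vertices on one budget. With $q=k+1$, a clique costs $q$, a vertex costs $1$, and a boundary may cost $6q$ and use at most three cliques. The new observation is that three cliques never have to be separated pairwise. Every such boundary can be cut into \emph{two} sides, each with at most two cliques and cost at most $4q$. The separator, together with one vertex taken to ensure progress, adds one clique and costs at most $2q$. So both sides are within budget again, and the same step can be repeated.

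The existence of the cut comes down to a counting statement, Lemma~\ref{lem:three}, which is used in the manner of the tangle axiom of~\cite{RS10}. No multiway cut is computed.

\smallskip
\noindent\textbf{Organization of the paper:}
Section~\ref{sec:prelim} states the textbook facts we use. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:app} recalls its applications.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and the input graph $G$ has $n\ge1$ vertices. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$, and let $N[C]=C\cup N(C)$. The empty set counts as a clique. A set $Z$ \emph{separates} $A$ from $B$ if every path from $A$ to $B$ meets $Z$. Here one-vertex paths are included, and $Z$ may intersect $A$ and $B$.

\begin{definition}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $X_t\subseteq V(G)$ for each node $t$, such that both ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
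\end{definition}

\begin{proposition}[{\cite[Section~12.3]{Diestel}}]\label{prop:td}
In a tree decomposition, every clique is contained in a bag. If nodes $r$ and $s$ lie in different components of $T-t$, then $X_t$ separates $X_r$ from $X_s$.
\end{proposition}

\begin{proposition}[\cite{Golumbic}]\label{prop:chordal}
A chordal graph with at most $n$ vertices has a tree decomposition with at most $n$ nodes in which every bag is a clique.
\end{proposition}

\begin{proposition}[Ford and Fulkerson~\cite{FF}]\label{prop:flow}
Given a graph with at most $n$ vertices, vertex sets $A,B$ and an integer $k\ge0$, one can in $\OO((k+1)n^2)$ time find a set of at most $k$ vertices separating $A$ from $B$, or determine that there is none.
\end{proposition}

\section{Semi Clique Tree Decomposition}\label{sec:main}

Fix $G$ and $k$, and put $q=k+1$. To \emph{reject} is to report that $G$ has no CVD of size at most $k$.

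If $G$ has such a CVD $S$, apply Proposition~\ref{prop:chordal} to $G-S$ and add $S$ to every bag. This gives a tree decomposition of $G$ with at most $n$ nodes and bags $X_t=Q_t\uplus S$, where each $Q_t$ is a clique. We call it the \emph{hidden decomposition}. It is used only in the analysis.

\begin{lemma}\label{lem:cliques}
In $\OO(2^kn^4)$ time we can either correctly reject, or list all maximal cliques of $G$, there being at most $2^kn$ of them.
\end{lemma}

\begin{proof}
Suppose that $G$ has a CVD $S$ with $|S|\le k$. A maximal clique $K$ lies in some hidden bag $Q_t\uplus S$. By maximality, $K\setminus S$ consists of all vertices of $Q_t$ that are adjacent to every vertex of $K\cap S$. So $t$ and $K\cap S$ determine $K$, and there are at most $2^kn$ maximal cliques. The same bound holds for induced subgraphs of $G$, since they also have a CVD of size at most $k$.

Start from the graph with no vertices and add the vertices of $G$ one at a time. When $v$ is added, every maximal clique of the new graph equals $K$ or $(K\cap N(v))\cup\{v\}$ for some maximal clique $K$ of the old graph. Test each of these candidates for maximality in $\OO(n^2)$ time, remove duplicates by radix sort, and reject if more than $2^kn$ remain. Each of the $n$ rounds takes $\OO(2^kn^3)$ time.
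\end{proof}

We now define the budget for boundaries.

\begin{definition}
A \emph{cover} $L$ is a multiset of \emph{items}, each of which is either a clique or a vertex of $G$. A clique item has weight $q$, whatever its size, and a vertex item has weight $1$. We write $V(L)$ for the set of vertices occurring in the items of $L$, and $L+M$ for the multiset union of two covers. A cover is
\begin{itemize}
\item \emph{admissible} if it has one, two or three cliques and total weight at most $6q$;
\item \emph{light} if it has at most two cliques and total weight at most $4q$.
\end{itemize}
\end{definition}

A single item is light, and so is every part of a light cover.

\begin{lemma}\label{lem:three}
If an admissible cover is partitioned into three possibly empty parts, then the union of some two of them is light.
\end{lemma}

\begin{proof}
Let the parts be $P_1,P_2,P_3$, with $P_3$ the heaviest. Then $P_1+P_2$ has weight at most $4q$, so it is light unless it has three cliques. In that case the whole cover has at most $3q$ vertex items, $P_3$ has no clique, and one of $P_1,P_2$, say $P_1$, has at most one. Then $P_1+P_3$ has at most one clique and weight at most $q+3q$.
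\end{proof}

\begin{definition}
A \emph{split} of a cover $L$ consists of a partition $L=L_1+L_2$ into two light covers, a maximal clique $K$ of $G$, and a set $Z$ of at most $k$ vertices, such that $K\cup Z$ separates $V(L_1)$ from $V(L_2)$ in $G$.
\end{definition}

\begin{lemma}\label{lem:split}
If $G$ has a CVD of size at most $k$, then every admissible cover $L$ has a split. Moreover, given the list from Lemma~\ref{lem:cliques}, we can in $\OO(2^{6k}(k+1)n^3)$ time find a split of $L$ or correctly reject.
\end{lemma}

\begin{proof}
If $L$ is light, take $L_1=L$, $L_2=\emptyset$, $Z=\emptyset$ and any $K$. So assume it is not. Root the hidden decomposition, and place each item of $L$ at a node whose bag contains it (Proposition~\ref{prop:td}). For a node $s$, let $L(s)$ consist of the items placed at $s$ or below it. Let $t$ be a deepest node for which $L(t)$ is not light. Lemma~\ref{lem:three}, applied to $L(t)$, $L\setminus L(t)$ and $\emptyset$, shows that $L\setminus L(t)$ is light.

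Partition $L$ into $L\setminus L(t)$, the covers $L(s)$ for the children $s$ of $t$, and a one-item part for each item placed at $t$. All these parts are light. The bag $X_t$ separates $V(P)$ from $V(P')$ for any two distinct parts $P,P'$: either one of these sets lies inside $X_t$, or Proposition~\ref{prop:td} applies.

As long as there are at least three parts, some two of them have a light union. To see this, apply Lemma~\ref{lem:three} to two of the parts and the union of the rest. Merge two such parts, and repeat. We end with two light parts $L_1,L_2$ such that $X_t=Q_t\uplus S$ separates $V(L_1)$ from $V(L_2)$. With $Z=S$ and a maximal clique $K\supseteq Q_t$, they form a split.

To find a split, try every maximal clique $K$ and every partition of $L$ into light covers $L_1,L_2$. For each choice, use Proposition~\ref{prop:flow} to look for at most $k$ vertices separating $V(L_1)\setminus K$ from $V(L_2)\setminus K$ in $G-K$. If all attempts fail, then $L$ has no split and we reject. Since $L$ contains a clique, it has at most $5q+1=5k+6$ items. So there are at most $2^kn\cdot 2^{5k+6}$ attempts, each taking $\OO((k+1)n^2)$ time.
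\end{proof}

We can now prove the theorem, which we restate.

\begin{restated}
Given an $n$-vertex graph $G$ and an integer $k\ge 0$, one can in time $\OO(2^{6k}(k+1)n^4)$ either conclude correctly that $G$ has no CVD of size at most $k$, or compute a tree decomposition of $G$ and a partition $C_1\uplus C_2\uplus C_3\uplus C_4\uplus R$ of each bag such that every $C_i$ is a clique and $|R|\le 6k+4$.
\end{restated}

\begin{proof}
Run Lemma~\ref{lem:cliques} once. Then call the procedure $\Dec(C,L)$ below, with $C=V(G)$ and with $L$ consisting of one empty clique. If any step rejects, the whole algorithm rejects. The procedure receives a nonempty set $C\subseteq V(G)$ and a cover $L$ satisfying the invariant
\[
L\text{ is admissible and } N(C)\subseteq V(L).
\]
It returns a rooted tree decomposition of $G[N[C]]$ whose root bag contains $N(C)$.

\medskip
\noindent\textbf{The procedure $\Dec(C,L)$:}
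\begin{enumerate}
\item Find a split $(L_1,L_2,K,Z)$ of $L$ by Lemma~\ref{lem:split}, and pick any $u\in C$. Let $M$ be the cover consisting of the clique $K$ and the vertices of $Z\cup\{u\}$.
\item Create a root with bag $B=N[C]\cap V(L+M)$.
\item For each component $D$ of $G[C\setminus B]$, choose $i\in\{1,2\}$ with $N(D)\subseteq V(L_i+M)$, and attach the result of $\Dec(D,L_i+M)$ below the root.
\end{enumerate}

\noindent\textbf{The invariant:}
Since $N(C)\subseteq B$, the set $N[C]$ is the disjoint union of $B$ and the components $D$. Hence $N(D)\subseteq B\subseteq V(L+M)$ for each $D$. If neither choice of $i$ worked, $D$ would have a neighbor in $V(L_1)\setminus V(M)$ and a neighbor in $V(L_2)\setminus V(M)$. But $D$ is connected and disjoint from $V(M)\supseteq K\cup Z$. So there would be a path from $V(L_1)$ to $V(L_2)$ avoiding $K\cup Z$, contrary to the definition of a split.

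Thus $i$ exists. As $L_i$ is light, $L_i+M$ has one, two or three cliques and weight at most $4q+q+(k+1)=6q$. So it is admissible.

\medskip
\noindent\textbf{The tree decomposition:}
We use induction on $|C|$. It applies to each $D$ because $u\in C\setminus D$. Every vertex and every edge of $G[N[C]]$ lies within $B$ or within some $N[D]$, and hence within a bag. A vertex of a component $D$ occurs only in the decomposition returned for $D$. A vertex of $B$ occurs in that decomposition only if it belongs to $N(D)$, and then it lies in its root bag, which is adjacent to the new root. So the nodes containing any given vertex form a subtree.

\medskip
\noindent\textbf{The bags:}
Let $c\in\{1,2,3\}$ be the number of cliques in $L$. Then $L+M$ has $c+1$ cliques and at most $(6-c)q+q=(7-c)q$ vertex items. Assign each vertex of $B$ to the first of these cliques that contains it, if there is one. Use up to $3-c$ of the unassigned vertices as one-vertex cliques, and let $R$ be the rest. This partitions $B$ into four possibly empty cliques and a set $R$ with
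\[
|R|\le(7-c)(k+1)-(3-c)=(7-c)k+4\le 6k+4 .
\]

\noindent\textbf{Running time:}
The vertex $u$ picked in a call lies in the set $C$ of that call, but not in the set of any call below it. Two calls, neither of which is below the other, have disjoint sets. So different calls pick different vertices, and there are at most $n$ calls. The cost of each is dominated by Lemma~\ref{lem:split}, which gives $\OO(2^{6k}(k+1)n^4)$ time in total.
\end{proof}

\section{Structural Parameterizations with Chordal Vertex Deletion Set}\label{sec:app}

Jacob et al.~\cite[Section~4]{JPRS} solve {\sc Vertex Cover}, {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} in $2^{\OO(k)}n^{\OO(1)}$ time by dynamic programming over a $(4,7k+5)$-semi clique tree decomposition. In each of these problems a solution omits at most two vertices of any clique, so it can meet a bag in only $2^{\OO(k)}n^{\OO(1)}$ ways. The output of Theorem~\ref{thm:main} is such a decomposition and has at most $n$ nodes. Their dynamic programs, which we do not repeat, therefore apply to it unchanged.

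\section{Conclusion}

Once cliques and vertices share a budget, a single two-way cut per bag suffices to construct a semi clique tree decomposition. We used the CVD only to obtain a decomposition whose bags are one clique plus $k$ vertices, while the bags we compute may contain four cliques. It would be interesting to know whether one clique plus $\OO(k)$ vertices per bag can be achieved in $2^{\OO(k)}n^{\OO(1)}$ time.

\end{document}
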